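\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Ricci solitons in rank one symmetric spaces]{Ricci solitons as homogeneous submanifolds\\ of rank one symmetric spaces}
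\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homogeneous submanifolds of rank one symmetric spaces of non-compact type, and of Damek--Ricci spaces, whose induced metric is an expanding Ricci soliton. Nothing is assumed about the codimension or the transitive group. In complex hyperbolic spaces they are the known Lie subgroups of the solvable Iwasawa group, together with new helicoidal and spiral bendings of them. In the Cayley hyperbolic plane they fall into finitely many homothety classes, which we list. In quaternionic hyperbolic spaces the problem is equivalent to the classification of two-step nilsolitons with derived algebra of dimension at most three.
\end{abstract}
\maketitle

\section{Introduction}
This article describes the ways in which a Ricci soliton can sit inside a hyperbolic space as a homogeneous submanifold.

A complete Riemannian metric $g$ is a \emph{Ricci soliton} when $\Ric=cg+\mathcal L_Xg$ for some constant $c$ and some vector field $X$. It is \emph{expanding} when one can take $c<0$. The basic homogeneous examples are the \emph{solvsolitons}: simply connected solvable Lie groups with a left-invariant metric for which $\Ric-c\id$ is a derivation for some $c<0$. The nilpotent ones, which include Euclidean spaces, are called \emph{nilsolitons}. B\"ohm and Lafuente~\cite{BL} proved that every homogeneous expanding Ricci soliton is isometric to a solvsoliton. Jablonski~\cite{Jab} embedded every solvsoliton in the solvable Iwasawa group $AN$ of some symmetric space. One is thus led to ask which solitons a given symmetric space contains, and in which positions.

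We call a submanifold \emph{homogeneous} if it is connected, closed, and an orbit of a group of isometries of the ambient space. Such submanifolds were studied by Di Scala and Olmos in real hyperbolic spaces~\cite{DO}, and by Alekseevsky and Di Scala in symmetric spaces~\cite{ADS}. The minimal ones in $\C H^n$ have recently been classified by Cidre-D\'iaz and Dom\'inguez-V\'azquez~\cite{CD}.

Earlier work on homogeneous soliton submanifolds concerns Lie subgroups of $AN$. Tamaru~\cite{Ta} obtained Einstein examples from parabolic subgroups. The Ricci soliton subgroups of codimension one in $AN$ and in $N$ were classified in~\cite{DST} and~\cite{Sa}. The result closest to ours is due to Cidre-D\'iaz and Sanmart\'in-L\'opez~\cite{CS}, who classified the Ricci soliton subgroups of $AN\cong\C H^n$ of any codimension. We remove both restrictions in their theorem: the submanifold need not be a subgroup of $AN$, and the ambient space need not be $\C H^n$.

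Let $M\cong AN$ be a rank one symmetric space of non-compact type or a Damek--Ricci space, with base point $o$. Write $\g a=\R B$ and $\g n=\g v\oplus\g z$, where $\ad B$ equals $1/2$ on $\g v$ and $1$ on $\g z$. Let $\g k_0$ be the algebra of skew-symmetric derivations of $\g n$. The letters $\g m$ and $\g w$ will always denote subspaces of $\g v$ and $\g z$ with $[\g m,\g m]\subset\g w$. A \emph{twisted subalgebra} is a pair $(\g e,\rho)$ such that:
\begin{itemize}
\item $\g e$ is a subalgebra of $\g n$, or $\g e=\g a\oplus\g m\oplus\g w$;
\item $\rho\colon\g e\to\g k_0$ is linear, its image $\g t$ is abelian and normalizes $\g e$, and $\rho$ vanishes on $[\g e,\g e]+[\g t,\g e]$.
\end{itemize}
Then $\g h_\rho=\{X+\rho(X):X\in\g e\}$ is the Lie algebra of a connected group $H_\rho$ of isometries of $M$. For $Q\in\g n$ we define a map $\Phi\colon\g e\to\g a\oplus\g n$ and an inner product $g_Q$ on $\g e$ by
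\begin{equation}\label{eq:Phi}
\Phi(X)=X+[X+\rho(X),Q]+\tfrac12[[X+\rho(X),Q],Q],\qquad g_Q=\langle\Phi\,\cdot,\Phi\,\cdot\rangle .
\end{equation}

\begin{MainTheorem}
Let $M\cong AN$ be a rank one symmetric space of non-compact type or a Damek--Ricci space. A homogeneous submanifold $\Sigma$ of $M$ of dimension $\geq2$ is an expanding Ricci soliton if and only if it is congruent to an orbit $H_\rho\cdot\Exp Q$, where $(\g e,\rho)$ is a twisted subalgebra, $Q\in\g n$, the elements of $\rho(\g e)$ act on $\g e$ skew-symmetrically with respect to $g_Q$, and one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $\g e\subset\g n$ and $(\g e,g_Q)$ is a nilsoliton.
\item $\g e=\g a\oplus\g m\oplus\g w$, the three summands are $g_Q$-orthogonal, and $(\g m\oplus\g w,g_Q)$ is a nilsoliton. If this nilsoliton is not abelian, its constant $c$ satisfies
\[
|c|\,g_Q(B,B)=\tfrac14\dim\g m+\dim\g w .
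\]
\end{enumerate}
In both cases $\Sigma$ is isometric to the solvsoliton $(\g e,g_Q)$. Moreover, if $M$ is symmetric, then $\Sigma$ is homothetic to a Lie subgroup of the same $AN$ with the induced metric.
\end{MainTheorem}

The nilsoliton condition here is the eigenvalue condition~\eqref{eq:nil} below. The next three theorems work out the Main Theorem in each family of hyperbolic spaces. Real hyperbolic spaces are totally geodesic in complex ones, so they need no separate treatment.

For $\C H^n$ we have $\g v=\C^{n-1}$ with complex structure $J$, $\g z=\R Z$ with $Z=JB$, and $\g k_0=\g u(n-1)$. Table~\ref{table:complex} is the list of Ricci soliton subalgebras of~\cite[Main Theorem]{CS}, regrouped.

\begin{table}[h]
\renewcommand*{\arraystretch}{1.5}\small
\begin{tabular}{|c|l|l|}
\hline
Item & Subalgebra $\g s$ of $\g a\oplus\g n$ & Conditions\\ \hline
(1) & any abelian subalgebra of $\g n$ & \\ \hline
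(2) & $\g m\oplus\g z$ & $\g m=\g m_\varphi\oplus\g m_{\pi/2}$\\ \hline
(3) & any subalgebra not contained in $\g n$ & $\g s\cap\g z=0$\\ \hline
(4) & $\R(B+W)\oplus\g m_{\pi/2}\oplus\g z$ & $\C W\perp\g m_{\pi/2}$\\ \hline
(5) & $\R(B+W)\oplus\g m\oplus\g z$ & $\g m=\g m_\varphi\oplus\g m_{\pi/2}$, \ $\C W\perp\g m$,\\
 & & $1+|W|^2=\frac{\dim\g m+4}{(\dim\g m_\varphi+4)\cos^2\varphi}$\\ \hline
\end{tabular}
\medskip
\caption{Ricci soliton subgroups of $AN\cong\C H^n$.}\label{table:complex}
\end{table}

\begin{remark}[Notation for Table~\ref{table:complex}]
We have $W\in\g v$. The subspace $\g m_{\pi/2}\subset\g v$ is totally real, possibly zero. The subspace $\g m_\varphi\subset\g v$ is non-zero, is $\C$-orthogonal to $\g m_{\pi/2}$, and has constant K\"ahler angle $\varphi\in[0,\pi/2)$. This means that $JX$ makes an angle $\varphi$ with $\g m_\varphi$ for each non-zero $X\in\g m_\varphi$.
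\end{remark}

\begin{theorem}\label{th:complex}
A homogeneous submanifold of $\C H^n$ of dimension $\geq2$ is an expanding Ricci soliton if and only if it is congruent to the orbit through $o$ of the connected group with Lie algebra $\{X+\sigma(X):X\in\g s\}$, where $\g s$ is in Table~\ref{table:complex} and $\sigma\colon\g s\to\g u(n-1)$ is as follows.
\begin{enumerate}[{\rm(a)}]
\item In items {\rm(1)} and {\rm(2)}, $\sigma(X)=\sum_{j=1}^k r_j^{-1}\langle X,e_j\rangle I_j$. Here $k\geq0$, $r_j>0$, the vectors $e_j\in\g v$ are $\C$-orthonormal, and $I_j$ equals $J$ on $\C e_j$ and zero on its orthogonal complement. These data are subject to
\[
Je_j\perp\g s,\qquad e_j\not\perp\g s,\qquad \g s\cap\spann\{e_j-\tfrac{r_j}{2}Z:1\leq j\leq k\}=0 .
\]
\item In items {\rm(3)}--{\rm(5)}, $\sigma(X)=\langle X,B\rangle T$, where $T\in\g u(n-1)$ and $[T,\g s\cap\g n]=0$.
\end{enumerate}
The orbit is isometric to the subgroup of $AN$ with Lie algebra $\g s$. It is congruent to some Lie subgroup of $AN$ if and only if $k=0$ in {\rm(a)}, or $[T,\g s]=0$ in {\rm(b)}.
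\end{theorem}

In (a) the lines $\R e_j$ are bent into circles of radii $r_j$. In (b) the submanifold winds along a logarithmic spiral. Every example in items (2) and (5) with $\varphi>0$ admits such a bending, so these items already give continuous families of submanifolds that do not appear in~\cite{CS}.

\begin{theorem}\label{th:cayley}
Up to homothety, the homogeneous submanifolds of $\OO H^2$ of dimension $\geq2$ that are expanding Ricci solitons are:
\begin{enumerate}[{\rm(i)}]
\item the nilsolitons with Lie algebra $\g l=\g l_0\oplus\R^{p-d}$, where $\g l_0$ is in Table~\ref{table:cayley} and $d\leq p\leq7$;
\item the solvsolitons with Lie algebra $\R B\ltimes\g l$, for the values of $p$ allowed by the table. Here $\ad B$ equals $1/2$ on the $q$ generators of $\g l_0$, and $1$ on $[\g l_0,\g l_0]\oplus\R^{p-d}$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\renewcommand*{\arraystretch}{1.3}\small
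\begin{tabular}{|c|c|l|c|l|}
\hline
$q$ & $d$ & $\g l_0$ & Extension for & Einstein extension\\ \hline
$0,1$ & $0$ & $\R^q$ & all $p$ & $\R H^{p+q+1}$, if $pq=0$\\ \hline
$2$ & $1$ & Heisenberg & $p\leq6$ & $\C H^2$, if $p=1$\\ \hline
$3$ & $3$ & free two-step nilpotent & $p\leq6$ & non-symmetric, if $p=3$\\ \hline
$4$ & $3$ & quaternionic Heisenberg & $p\leq6$ & $\HH H^2$, if $p=3$\\ \hline
$4$ & $6$ & free two-step nilpotent & $p=6$ & non-symmetric\\ \hline
$7$ & $7$ & codimension one ideal of $\g n$ & no $p$ & \\ \hline
$8$ & $7$ & $\g n$ & $p=7$ & $\OO H^2$\\ \hline
\end{tabular}
\medskip
\caption{Ricci solitons in $\OO H^2$. The algebra $\g l_0$ has $q$ generators, and $d=\dim[\g l_0,\g l_0]$.}\label{table:cayley}
\end{table}

The subgroups of $AN$ themselves are given in Proposition~\ref{prop:cayley}. In the quaternionic case the picture is very different.

\begin{theorem}\label{th:quaternionic}
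Up to homothety, the homogeneous submanifolds of dimension $\geq2$ of the spaces $\HH H^n$ that are expanding Ricci solitons are precisely the solvsolitons with Lie algebra $\g l$ or $\R B\ltimes\g l$, where $\g l=\g l_1\oplus\g l_2$, the subspace $\g l_2$ is central and contains $[\g l,\g l]$, $\dim\g l_2\leq3$, and $\ad B=i/2$ on $\g l_i$. Each of them occurs for $n=\max\{2,\dim\g l_1+1\}$.
\end{theorem}

For a fixed $n$, Proposition~\ref{prop:quaternionic} decides which of them occur through the rank of a quaternionic Hermitian matrix. We do not list the nilsolitons in Theorem~\ref{th:quaternionic}, nor those in non-symmetric Damek--Ricci spaces. Nikolayevsky~\cite{Ni} determined the two-step nilsolitons with two-dimensional derived algebra. We know of no list in dimension three, and the theorem shows that a list of submanifolds would have to contain one. For instance, the two-parameter family of ten-dimensional Einstein solvmanifolds of Gordon and Kerr~\cite{GK} occurs in $\HH H^7$. By contrast, we have the following.

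\begin{corollary}\label{cor:einstein}
Every homogeneous Einstein submanifold of $\C H^n$ with negative scalar curvature is homothetic to a real or complex hyperbolic space. In $\OO H^2$ there are, up to homothety, exactly two such submanifolds that are not symmetric spaces. Their dimensions are $7$ and $11$.
\end{corollary}

We can also identify the minimal examples. The first assertion below is the main result of~\cite{CD} when $M=\C H^n$. The remaining ones were shown for subgroups of $AN\cong\C H^n$ in~\cite{CS}.

\begin{proposition}\label{prop:minimal}
Up to congruence, the minimal homogeneous submanifolds of $M$ of positive dimension are the subgroups of $AN$ with Lie algebra $\g a\oplus\g m\oplus\g w$. Such a subgroup is a Ricci soliton if and only if it is totally geodesic or $[\g m,\g m]=0$. It is Einstein if and only if it is totally geodesic.
\end{proposition}

We do not treat steady or shrinking solitons. Homogeneous steady solitons are flat. A list of the shrinking ones would include all compact homogeneous Einstein manifolds: by Moore's theorem~\cite{Mo}, each of these is a homogeneous submanifold of a Euclidean space, and hence of a horosphere of some $\R H^n$.

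The proof goes as follows. By~\cite{BL}, the submanifold is contractible, and we deduce that it is an orbit of some $H_\rho$. Twisted subalgebras are instances of the normal modifications of Gordon and Wilson~\cite{GW}. The group $H_\rho$ is usually not completely solvable, so the algebraic soliton equation is not available for it. We show that the soliton condition forces the metric at a suitable point to be invariant under the twist. The twist can then be undone and, as in~\cite{CS}, Lauret's structure theorem~\cite{La} reduces the problem to the nilradical.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:subgroups} deals with Lie subgroups of $AN$, and Section~\ref{sec:twisted} with general homogeneous submanifolds. The results above are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}
Our reference for the ambient spaces is~\cite[Chapters 3 and 4]{BTV}. The sum $\g a\oplus\g v\oplus\g z$ is orthogonal, $|B|=1$, $\g z$ is central in $\g n$, and $[\g v,\g v]\subset\g z$. The operators on $\g v$ defined by $\langle J_ZU,V\rangle=\langle[U,V],Z\rangle$ satisfy $J_Z^2=-|Z|^2\id$. We allow $\g z=0$. The hyperbolic space $\mathbb FH^n$ corresponds to $\g v=\mathbb F^{n-1}$ and $\g z=\Imag\mathbb F$. The group $AN$ is a Hadamard manifold, and for $U,V\in\g v$ and $Y,Z\in\g z$ its connection is
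\begin{multline}\label{eq:nabla}
\nabla_{aB+U+Y}(bB+V+Z)=\bigl(\tfrac12\langle U,V\rangle+\langle Y,Z\rangle\bigr)B\\
-\tfrac12(bU+J_YV+J_ZU)+\tfrac12[U,V]-bY .
\end{multline}
Let $K_0$ be the group of orthogonal automorphisms of $\g n$, and put $P=K_0AN$. If $M$ is symmetric, $P$ is the stabilizer of a point at infinity. Otherwise it is the full isometry group. In both cases the identity component of the isometry group has trivial center, so it is linear. We write $TX=[T,X]$ for $T\in\g k_0$, and $\ominus$ for orthogonal complements.

A solvable Lie algebra is \emph{completely solvable} if all its adjoint operators have real eigenvalues. Subalgebras of $\g a\oplus\g n$ have this property, and their connected subgroups in $AN$ are closed and simply connected. We use the following facts.
\begin{enumerate}[(S1)]
\item A connected homogeneous expanding Ricci soliton is isometric to a completely solvable solvsoliton \cite[Corollary B]{BL}, \cite[Section 4]{La}. In particular it is contractible.
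\item A left-invariant metric on a simply connected completely solvable group is a Ricci soliton if and only if it is a solvsoliton. Two such metric groups that are isometric are isomorphic \cite[Section 2]{La}.
\item Solvsolitons with isomorphic Lie algebras are homothetic \cite[Section 5]{La}.
\item Let $\R\hat B\oplus\g l$ be an orthogonal decomposition of a completely solvable metric Lie algebra with nilradical $\g l$. It is a solvsoliton with constant $c$ if and only if $\g l$ is a nilsoliton with constant $c$, $\ad\hat B$ is symmetric, and $|c|\,|\hat B|^2=\tr(\ad\hat B)^2$. It is then Einstein if and only if $\Ric^{\g l}-c\id$ is a multiple of $\ad\hat B|_{\g l}$ \cite[Theorem 4.8 and Proposition 4.3]{La}.
\end{enumerate}
An abelian algebra is a nilsoliton with every constant $c<0$.

Let $\g l=\g u\oplus\g w$ be an orthogonal decomposition of a metric Lie algebra, where $\g w$ is central and contains $[\g l,\g l]$. For $Z\in\g w$, define $j(Z)$ on $\g u$ by $\langle j(Z)X,X'\rangle=\langle[X,X'],Z\rangle$. The Ricci operator preserves $\g u$ and $\g w$. If $\{Z_i\}$ is an orthonormal basis of $\g w$, then
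\begin{equation}\label{eq:ric}
\Ric|_{\g u}=\tfrac12\sum_i j(Z_i)^2,\qquad \langle\Ric Z,Z\rangle=\tfrac14|j(Z)|^2,
\end{equation}
where $|j|^2=\tr j^tj$. Thus $\g l$ is a nilsoliton with constant $c$ if and only if
\begin{equation}\label{eq:nil}
\Ric[X,X']=(r+r'-c)[X,X']
\end{equation}
for all eigenvectors $X,X'\in\g u$ of $\Ric$, with eigenvalues $r,r'$.

Finally, we recall two facts from Lie theory. First, if a connected Lie group acts transitively on a contractible manifold with compact isotropy, then its maximal compact subgroups are exactly the isotropy groups. This follows from the Cartan--Iwasawa--Malcev theorem. Second, a real endomorphism is uniquely the sum of three commuting parts: a semisimple one with imaginary eigenvalues, called \emph{elliptic}, a real diagonalizable one, and a nilpotent one. Each part is a polynomial in the endomorphism, and the Lie algebra of a real algebraic group contains the parts of its elements.

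\section{The Lie subgroups of $AN$}\label{sec:subgroups}
Let $\g l$ be a subalgebra of $\g n$. Put $\g w=\g l\cap\g z$, and let $\g m$ be the projection of $\g l$ onto $\g v$. There is a unique linear map $\phi\colon\g m\to\g z\ominus\g w$ such that
\[
\g l=\g m^\phi\oplus\g w,\qquad \g m^\phi=\{X+\phi X:X\in\g m\},
\]
and this sum is orthogonal. Conversely, any $\g m$, $\g w$ and $\phi$ define a subalgebra. We write $q=\dim\g m$, $p=\dim\g w$ and $d=\dim[\g m,\g m]$.

\begin{lemma}\label{lem:bound}
If $\g l$ is a non-abelian nilsoliton with the induced metric, then $|c|\leq q/4+p$. Equality holds if and only if $\phi=0$ and $J_Z\g m\subset\g m$ for all $Z\in\g w$.
\end{lemma}
\begin{proof}
Extend $J_Z$ by zero on $\g z$. Then $j(Z)$ is the restriction of $J_Z$ to $\g m^\phi$ followed by the orthogonal projection onto $\g m^\phi$, so its operator norm is at most $|Z|$. By~\eqref{eq:ric}, the eigenvalues of $\Ric$ lie in $[-p/2,0]$ on $\g m^\phi$ and in $[0,q/4]$ on $\g w$. The bound follows from~\eqref{eq:nil}.

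If equality holds, some unit eigenvector $Z\in\g w$ has eigenvalue $q/4$, so $j(Z)$ is orthogonal. For each eigenvector $X\in\g m^\phi$ there is then an eigenvector $X'$ with $\langle[X,X'],Z\rangle\neq0$, and~\eqref{eq:nil} forces $r=r'=-p/2$. Hence $\Ric=-p/2$ on $\g m^\phi$, which means that $\phi=0$ and that $\g m$ is invariant. The converse is immediate from~\eqref{eq:ric}.
\end{proof}

A subalgebra of dimension $\geq2$ that is not contained in $\g n$ is an orthogonal sum
\begin{equation}\label{eq:s}
\g s=\R(B+W+Y)\oplus\g l,\qquad W\in\g v,\quad Y\in\g z,
\end{equation}
where $\g l=\g s\cap\g n$ is its nilradical.

\begin{proposition}\label{prop:extension}
An orthogonal sum~\eqref{eq:s}, with $\g l$ a non-zero subalgebra of $\g n$, is a Ricci soliton subalgebra if and only if $\g l$ is a nilsoliton, $\phi X=2[X,W]$ for all $X\in\g m$, and, when $\g l$ is not abelian,
\begin{equation}\label{eq:length}
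|c|\,(1+|W|^2+|Y|^2)=q/4+p .
\end{equation}
In particular, every nilsoliton $\g m\oplus\g w$ with $\g w\neq\g z$ has such an extension with $W=0$.
\end{proposition}
\begin{proof}
Put $\hat B=B+W+Y$. Then $\ad\hat B$ is the identity on $\g w$, and it maps $X+\phi X$ to $\frac12X+\phi X+[W,X]$. So it preserves $\g l$ and is symmetric on it if and only if it equals $1/2$ on $\g m^\phi$, that is, $\phi X=2[X,W]$. Now apply (S2) and (S4). For the last claim, Lemma~\ref{lem:bound} allows us to solve~\eqref{eq:length} with $Y\in\g z\ominus\g w$.
\end{proof}

Now let $M=\OO H^2$, so that $\dim\g v=8$ and $\dim\g z=7$. For a unit vector $X\in\g v$, the map $Z\mapsto J_ZX$ is an isometry onto $\g v\ominus\R X$. Hence $|[X,X']|=|X\wedge X'|$, and $J_{[X,X']}X=X'$ if $X,X'$ are orthonormal. By polarization,
\begin{equation}\label{eq:cayley}
\langle[X_1,X_2],[X_3,X_4]\rangle-\langle X_1\wedge X_2,X_3\wedge X_4\rangle
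\end{equation}
is a $4$-form on $\g v$. If $q\leq3$, it follows that $d=q(q-1)/2$. If $q=4$, let $\tau\in[0,1]$ be the absolute value of~\eqref{eq:cayley} on an orthonormal basis of $\g m$. Then $d=3$ if $\tau=1$, and $d=6$ otherwise. Given orthonormal $X_1,X_2,X_3$, the choice $X_4=J_{[X_1,X_2]}X_3$ gives $\tau=1$, and any unit vector orthogonal to these four gives $\tau=0$.

\begin{proposition}\label{prop:cayley}
Let $M=\OO H^2$.
\begin{enumerate}[{\rm(i)}]
\item The subalgebra $\g l=\g m^\phi\oplus\g w$ is a nilsoliton exactly in the following cases: $q\leq2$; $q\geq7$; $\phi^t\phi$ is a multiple of the identity, and either $q=3$, or $q=4$ and $\tau\in\{0,1\}$. If $q\geq5$, then $d=7$.
\item An orthogonal sum~\eqref{eq:s} with $q\geq2$ is a Ricci soliton subalgebra if and only if $\g l$ is as in {\rm(i)}, $\phi=2[\,\cdot\,,W]$, and
\[
c_0\,(1+|W|^2+|Y|^2)=(1+4|W|^2)^2\Bigl(\frac q4+p\Bigr),\qquad\text{where } c_0=q-1+\frac{q(q-1)}{4d}.
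\]
In that case $\phi^t\phi=4|W|^2\id$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): Take an orthonormal basis $\{X_a\}$ of $\g m$ that diagonalizes $\phi^t\phi$. Put $\mu_a=(1+|\phi X_a|^2)^{-1}$ and $Z_{ab}=[X_a,X_b]$. By~\eqref{eq:ric} and~\eqref{eq:cayley}, $X_a+\phi X_a$ is an eigenvector of $\Ric$ with eigenvalue $r_a=-\frac12\mu_a\sum_{b\neq a}\mu_b$, and
\[
\Ric Z=\tfrac12\sum_{a<b}\mu_a\mu_b\langle Z,Z_{ab}\rangle Z_{ab}\qquad\text{for }Z\in\g w .
\]
Condition~\eqref{eq:nil} clearly holds if $q\leq2$. Put $\nu=\sum_{a<b}\mu_a\mu_b$. If $q=3$, it reads $-2c=\nu+2\mu_a\mu_b$ for all $a<b$, so it holds exactly when all $\mu_a$ are equal.

Let $q=4$, and order the basis so that $\langle Z_{12},Z_{34}\rangle=\tau$. Then $2\Ric Z_{12}=\mu_1\mu_2Z_{12}+\tau\mu_3\mu_4Z_{34}$. If $0<\tau<1$, then $Z_{12}$ is not an eigenvector and~\eqref{eq:nil} fails. If $\tau\in\{0,1\}$, then~\eqref{eq:nil} reads
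\[
-2c=\nu+2\mu_1\mu_2+(\tau-1)\mu_3\mu_4,
\]
together with the equations obtained by permuting the indices. Comparing complementary pairs gives $\mu_1\mu_2=\mu_3\mu_4$, and likewise for the other pairs. Hence all products $\mu_a\mu_b$ agree, and so do all $\mu_a$. The converse is clear.

Let $q\geq5$. For a unit $Z\in\g z$, let $j$ and $j'$ be the diagonal blocks of the orthogonal matrix $J_Z$ with respect to $\g m\oplus(\g v\ominus\g m)$. Then $|j|^2=2q-8+|j'|^2>0$. Thus $d=7$, $\phi=0$, and $\Ric$ is scalar on $\g m$. By~\eqref{eq:nil}, $\g l$ is a nilsoliton if and only if $|j'|$ does not depend on $Z$. For $q\geq7$ we have $j'=0$. For $q=5,6$, the linear map $Z\mapsto j'$ has rank $3$ or $1$, so $|j'|$ is not constant.

(ii): Suppose that $\phi=2[\,\cdot\,,W]$. Then $[\g m,W]\perp[\g m,\g m]$, and the identity $J_{[X,X']}X=X'$ gives $W\perp\g m$. Hence $\phi^t\phi=4|W|^2\id$, and all $\mu_a$ equal $\mu=(1+4|W|^2)^{-1}$. If $\g l$ is a nilsoliton, then $\Ric$ equals $-\mu^2(q-1)/2$ on $\g m^\phi$. It is scalar on $[\g m,\g m]$, with trace $\mu^2q(q-1)/4$ there. So $|c|=\mu^2c_0$, and Proposition~\ref{prop:extension} applies.
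\end{proof}

The nilsoliton with $q=7$ is one of the codimension one examples of~\cite{DST,Sa}.

Now let $M=\HH H^n$. We regard $\g v=\HH^{n-1}$ as a right vector space, with $J_ZU=UZ$. Its Hermitian form $h(U,V)=\sum_i\bar U_iV_i$ equals $\langle U,V\rangle+[U,V]$. Let $\g w\subset\Imag\HH$, and let $\Omega$ be a skew-symmetric $q\times q$ matrix with entries in $\g w$. Denote by $\g l_\Omega$ the metric Lie algebra $\R^q\oplus\g w$ in which $\g w$ is central and the standard basis satisfies $[X_a,X_b]=\Omega_{ab}$. Assume that $\g l_\Omega$ is a nilsoliton. Put $\ell=(q/4+p)/|c|$ if $\Omega\neq0$, and let $\ell$ be any positive number otherwise. Given $Y_0,\dots,Y_q\in\Imag\HH\ominus\g w$, define a Hermitian matrix $\Gamma$ by
\[
\Gamma_{ab}=\delta_{ab}-\langle Y_a,Y_b\rangle+\Omega_{ab},\qquad \Gamma_{a0}=\tfrac12Y_a-\langle Y_a,Y_0\rangle,\qquad\Gamma_{00}=\ell-1-|Y_0|^2,
\]
for $1\leq a,b\leq q$.

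\begin{proposition}\label{prop:quaternionic}
The non-nilpotent Ricci soliton subalgebras of $\g a\oplus\g n$ for $\HH H^n$ are exactly
\[
\R(B+V_0+Y_0)\oplus\spann\{V_a+Y_a:1\leq a\leq q\}\oplus\g w,
\]
with data as above, where $q+p\geq1$, the vectors $V_0,\dots,V_q\in\HH^{n-1}$ have Gram matrix $\Gamma$ with respect to $h$, and $V_1,\dots,V_q$ are linearly independent over $\R$. Such vectors exist if and only if $\Gamma$ is positive semidefinite of rank at most $n-1$ and $(\delta_{ab}-\langle Y_a,Y_b\rangle)_{a,b\geq1}$ is positive definite. They are unique up to $Sp(n-1)$. The Ricci soliton subalgebras of $\g n$ are obtained by omitting the first summand and the index $0$ throughout.
\end{proposition}
\begin{proof}
The equations $h(V_a,V_b)=\Gamma_{ab}$ for $a,b\geq1$ say that the $V_a+Y_a$ are an orthonormal basis of some $\g m^\phi$, with brackets $\Omega_{ab}$. The equation for $\Gamma_{a0}$ says that the sum is orthogonal and that $\phi=2[\,\cdot\,,V_0]$. The equation for $\Gamma_{00}$ is~\eqref{eq:length} if $\Omega\neq0$, and is no restriction otherwise. Now use Proposition~\ref{prop:extension} and the spectral theorem for quaternionic Hermitian matrices.
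\end{proof}

\section{Twisted subalgebras}\label{sec:twisted}
Let $(\g e,\rho)$ be a twisted subalgebra and $\g t=\rho(\g e)$. We have $\g e=\g e^0\oplus\g e^1$, where $\g e^0$ is the centralizer of $\g t$ in $\g e$ and $\g e^1=[\g t,\g e]=[\g t,\g e^1]$. Note that $\rho(\g e^0)=\g t$. If $B\in\g e$, then $\rho(X)=\langle X,B\rangle\rho(B)$. We identify $\g e$ and $\g h_\rho$ as vector spaces through the $\g t$-equivariant map $X\mapsto X+\rho(X)$.

\begin{lemma}\label{lem:orbit}
The group $H_\rho$ is closed and contractible, and it acts freely on $M$. The orbit through $\Exp Q$ is isometric to $H_\rho$ with the left-invariant metric $g_Q$. If $\g t$ is skew-symmetric for $g_Q$, it is also isometric to the simply connected group of $(\g e,g_Q)$.
\end{lemma}
\begin{proof}
Let $E\subset AN$ be the connected subgroup with Lie algebra $\g e$, and let $C$ be the closure of $\Exp\g t$, which is a torus. The subgroup $H_\rho$ of $EC$ has an open orbit in the Riemannian homogeneous space $EC/C\cong E$. It is therefore transitive, and in fact simply transitive, because $E$ is simply connected. So $H_\rho$ is closed and contractible. It has no non-trivial compact subgroups, and hence acts freely on $M$. Since
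\begin{equation}\label{eq:Ad}
\Ad(\Exp(-Q))(X+\rho(X))=\Phi(X)+\rho(X),
\end{equation}
the orbit map induces the metric $g_Q$. If $\g t$ is skew-symmetric for $g_Q$, then $EC$ acts isometrically on $(E,g_Q)$, and the orbit map $H_\rho\to E$ is an isometry.
\end{proof}

\begin{proposition}\label{prop:normal}
Every contractible homogeneous submanifold $\Sigma$ of $M$ of positive dimension is congruent to an orbit of some $H_\rho$.
\end{proposition}
\begin{proof}
We first find a simply transitive solvable subgroup of $P$. The identity component of the group of isometries of $M$ preserving $\Sigma$ is closed, linear and transitive on $\Sigma$. Write it as $RL$, with $R$ the radical and $L$ a Levi factor. As $L$ has finite center, it has an Iwasawa decomposition $L=S_LK_L$ with $K_L$ compact. The group $K_L$ fixes a point of $\Sigma$, so the connected solvable group $H'=RS_L$ is transitive on $\Sigma$.

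An amenable group of isometries of a Hadamard manifold fixes a point at infinity or preserves a flat~\cite{AB}. The group $H'$ fixes no point of $M$, since $\Sigma$ is not compact. If $M$ is symmetric, $H'$ therefore fixes a point at infinity, possibly an endpoint of an invariant geodesic. So in all cases we may assume that $H'\subset P$.

The projection of $\g h'$ to $\g k_0\oplus\g a$ is solvable, hence abelian. Thus $[\g h',\g h']\subset\g n$, and it meets the isotropy algebra at a point of $\Sigma$ trivially. Let $\g h$ be a complement to that isotropy algebra in $\g h'$ which contains $[\g h',\g h']$. The corresponding group $H$ has an open orbit in $\Sigma$, so it is simply transitive on $\Sigma$. Hence $H$ is closed and has no non-trivial compact subgroups. In particular, every conjugate of $\g h$ meets $\g k_0$ trivially.

Next we put $\g h$ in normal form. Let $\g q\subset\g k_0\oplus\g a$ be its projection, which acts on $\g v$ and $\g z$ by commuting normal operators. Let $\g n^0$ be the centralizer of $\g q$ in $\g n$, and $\g n^1=[\g q,\g n]$. Choose $D\in\g q$ that is invertible on $\g n^1$, and $D+X_0\in\g h$ with $X_0\in\g n$. Conjugating first by an element of $\Exp\g v$ and then by one of $\Exp\g z$, we arrange that $X_0\in\g n^0$. Then $\ad D$ is the semisimple part of $\ad(D+X_0)$ on $\g q\oplus\g n$, so it preserves $\g h$. It follows that
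\[
\g h=\g h^0\oplus\g h^1,\qquad\g h^0\subset\g q\oplus\g n^0,\qquad\g h^1\subset\g n^1 .
\]

Let $T+aB+X\in\g h^0$, with $T\in\g k_0$ and $X\in\g n^0$. If $a\neq0$, then $\g n^0=0$. So the three terms always commute, and they give the three parts of the adjoint operator. Hence $T$ and $aB$ normalize $\g h$. The projection $\g t$ of $\g h$ to $\g k_0$ therefore satisfies $[\g t,\g h]\subset\g h\cap\g n$.

Since $\g h\cap\g k_0=0$, the algebra $\g h$ is the graph of a linear map $\rho\colon\g e\to\g t$, where $\g e\subset\g a\oplus\g n$ and $\ker\rho\supset\g h\cap\g n$. We have $[\g t,\g e]=[\g t,\g h]\subset\g h\cap\g n$. Expanding the bracket of two elements of $\g h$ then gives $[\g e,\g e]\subset\g h\cap\g n$. Finally, if $\g e\not\subset\g n$, then $\g h^0=\R(B+T)$ for some $T\in\g k_0$, and the $\ad B$-invariant subalgebra $\g h^1$ has the form $\g m\oplus\g w$.
\end{proof}

The next lemma is what allows us to undo the twist. It belongs to the theory of isometry groups of solvmanifolds developed in~\cite{GW}; see also~\cite{GJ}. We give a direct proof.

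\begin{lemma}\label{lem:elliptic}
Let $\Sigma$ be isometric to a simply connected completely solvable group $S$ with a left-invariant metric. Let $G$ be the identity component of its isometry group. For each $X\in\g g$, the elliptic part of $\ad X$ equals $\ad X'$ for some $X'$ in the isotropy algebra of some point of $\Sigma$.
\end{lemma}
\begin{proof}
Write $G=SK$, with $K$ an isotropy group. Let $\bar G$ and $\bar S$ be the identity components, in the usual topology, of the Zariski closures of $\Ad(G)$ and $\Ad(S)$ in $GL(\g g)$.

We claim that the action of $\bar G$ on the universal cover $\tilde G$ descends to $G$. By Ado's theorem, there is a connected linear group $G'$ with Lie algebra $\g g$. The identity component of its Zariski closure normalizes $G'$, centralizes the center of $G'$, and maps onto $\bar G$. So the $\bar G$-orbit of a central element of $\tilde G$ lies in one fiber of the covering $\tilde G\to G'$. Being connected, it is a point. This proves the claim.

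For $X\in\g g$, let $C_X\subset\bar G$ be the closure of the one-parameter group generated by the elliptic part of $\ad X$. It is a torus. It lies in a maximal compact subgroup of $G\rtimes C_X$, so it normalizes a maximal compact subgroup of $G$, that is, an isotropy group $K_y$. Hence $C_X$ acts on $\Sigma=G/K_y$ and fixes $y$. If $X\in\g s$, then $C_X$ fixes $S$ pointwise, because $\g s$ is completely solvable. As $S$ is transitive, $C_X$ then acts trivially on $\Sigma$, and so also on $G$. Thus the elements of $\ad\g s$ have real eigenvalues on all of $\g g$. By Lie's theorem $\bar S$ is triangular. In particular, it is contractible and has no non-trivial compact subgroups.

The double coset $\bar S\Ad(K)$ is closed in $\bar G$. It is semialgebraic and contains $\Ad(G)$, so it has the same dimension as $\bar G$ and is open too. Hence $\bar G=\bar S\Ad(K)$, and $\Ad(K)$ is a maximal compact subgroup of $\bar G$. For any $X\in\g g$ there is thus $\alpha\in\bar G$ with $C_X\subset\alpha\Ad(K)\alpha^{-1}=\Ad(\alpha(K))$. The group $\alpha(K)$ is maximal compact in $G$, so it is an isotropy group.
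\end{proof}

The tangent space $\Phi(\g e)$ of an orbit need not be a subalgebra. We now give a condition under which it is. From here on, $U$ denotes the $\g v$-component of $Q$. By~\eqref{eq:Phi}, the $\g v$-component of $\Phi(X)$ is
\begin{equation}\label{eq:Phiv}
X_{\g v}+\bigl(\tfrac12\langle X,B\rangle+\rho(X)\bigr)U .
\end{equation}

\begin{lemma}\label{lem:tangent}
Assume that $\g t$ is skew-symmetric for $g_Q$, and that $\g d=\g z\cap[\g e,\g e]$ has codimension at most one in $\g z$. Then $\Phi$ is a homomorphism of Lie algebras. Hence $H_\rho\cdot\Exp Q$ is isometric to the subgroup of $AN$ with Lie algebra $\Phi(\g e)$.
\end{lemma}
\begin{proof}
Put $\Theta(X,X')=\Phi(\rho(X)X')-\rho(X)\Phi(X')$, which lies in $\g n$. Applying~\eqref{eq:Ad} to a bracket in $\g h_\rho$ gives
\[
[\Phi X,\Phi X']-\Phi[X,X']=\Theta(X,X')-\Theta(X',X).
\]
By~\eqref{eq:Phiv}, the $\g v$-component of $\Theta(X,X')$ is $-\rho(X)(\frac12\langle X',B\rangle+\rho(X'))U$, which is symmetric in $X$ and $X'$. It remains to show that the $\g z$-component of $\Theta$ vanishes.

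The space $\g d$ is $\g t$-invariant and $\Phi$ is the identity on it. For $T\in\g t$ and $Z\in\g d$,
\[
\langle\Phi(TX'),Z\rangle=g_Q(TX',Z)=-g_Q(X',TZ)=\langle T\Phi(X'),Z\rangle .
\]
So the $\g d$-component $\Phi_{\g d}$ of $\Phi$ is $\g t$-equivariant, and $\Theta\perp\g d$.

Suppose that $\g z\ominus\g d$ is spanned by a unit vector $Z_0$. Then $\g tZ_0=0$. Put $f=\langle\Phi\,\cdot,Z_0\rangle$. For $X\in\g e^1$ we have
\[
g_Q(X,X)=|X_{\g v}|^2+|\Phi_{\g d}X|^2+f(X)^2 .
\]
Thus $f^2$, and by connectedness $f$, is $\Exp\g t$-invariant on $\g e^1$. So $f$ vanishes on $[\g t,\g e^1]=\g e^1$, which gives $\Theta\perp Z_0$. The last claim follows from Lemma~\ref{lem:orbit}.
\end{proof}

\section{Main Theorem and its consequences}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
If the stated conditions hold, then $(\g e,g_Q)$ is a solvsoliton by (S4), and the orbit is isometric to it by Lemma~\ref{lem:orbit}.

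Conversely, let $\Sigma$ be an expanding Ricci soliton. By (S1) and Proposition~\ref{prop:normal}, we may assume that it is an orbit of some $H_\rho$. Let $C$ be the closure of $\Exp\g t$. Each of the countably many non-trivial characters of $C$ has non-zero differential on $\g t$. So we can choose $X\in\g e^0$ such that $\Exp(\R\rho(X))$ is dense in $C$. On $\g t\oplus\g e$, the operator $\ad X$ has real eigenvalues and commutes with $\ad\rho(X)$. Hence $\ad\rho(X)$ is the elliptic part of $\ad(X+\rho(X))$ on $\g h_\rho$.

Regard $\g h_\rho$ as a subalgebra of the isometry algebra of $\Sigma$. By (S1) and Lemma~\ref{lem:elliptic}, this elliptic part is the restriction to $\g h_\rho$ of $\ad X'$, with $X'$ in the isotropy algebra of some $y\in\Sigma$. It is therefore skew-symmetric for the inner product of $\g h_\rho\cong T_y\Sigma$. By density, so is every element of $\g t$. Conjugation by $A$ preserves the class of twisted subalgebras and commutes with $\g t$, so we may assume that $y=\Exp Q$ with $Q\in\g n$. By Lemma~\ref{lem:orbit} and (S2), $(\g e,g_Q)$ is a solvsoliton. If $\g e\subset\g n$, this is (i).

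Let $\g e=\g a\oplus\g l$, with $\g l=\g m\oplus\g w$. The $g_Q$-orthogonal complement of $\g l$ is a $\g t$-invariant line. It is spanned by $B+V+Z$, where $V\in\g m$ and $Z\in\g w$ are annihilated by $\g t$. The element $x=\Exp(-2V-Z)$ lies in $H_\rho\cap N$, commutes with $\g t$, and satisfies $\Ad(x)B=B+V+Z$. Replacing $y$ by $x^{-1}y$ pulls $g_Q$ back by $\Ad(x)$. After this change $\g t$ is still skew-symmetric and $B\perp\g l$. Now (S4) gives (ii).

It remains to prove the last assertion, so let $M$ be symmetric. Lemma~\ref{lem:tangent} applies unless $\dim\g d\leq\dim\g z-2$. Assume this inequality, so that $M$ is $\HH H^n$ or $\OO H^2$. Write $\g e\cap\g n=\g m^\phi\oplus\g w$, which is isomorphic to $\g m\oplus\g w$. Note that $[\g m,\g m]\subset\g d$, and that $\g w=\g d\neq\g z$ in case (ii).

If $M=\OO H^2$, then $d\leq5$. So $q\leq3$, or $q=4$ and $\tau=1$. By Proposition~\ref{prop:cayley}, $\g m'\oplus\g w$ is a nilsoliton with the induced metric for $\g m'=\g m$.

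If $M=\HH H^n$, then $d\leq1$. Let $2k$ be the rank of the bracket on $\g m$, and write $q=2k+l$. Then $\g m$ has an abelian subspace of dimension $k+l$. An orthonormal basis of it is $h$-orthonormal, so $k+l\leq n-1$. Take $\g m'=\C^k\oplus\R^l\subset\HH^{n-1}$, where $\C=\R\oplus[\g m,\g m]$ if $d=1$. By~\eqref{eq:ric} and~\eqref{eq:nil}, $\g m'\oplus\g w$ is a nilsoliton with the induced metric.

In both situations there is an isomorphism $\g m\oplus\g w\to\g m'\oplus\g w$ that respects the two summands. In case (ii), Proposition~\ref{prop:extension} extends $\g m'\oplus\g w$ to a Ricci soliton subalgebra isomorphic to $\g e$. We conclude by (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complex}]
Let $\Sigma=H_\rho\cdot\Exp Q$ be as in the Main Theorem. Since $\g k_0$ centralizes $\g z$, we have $\g e^1\subset\g v$. We first show that $U\perp\C\g e^1$.

For $X\in\g e^1$ we have $\Phi(X)=X+\langle JX,U\rangle Z$. So $\langle JX,U\rangle^2$ is $\Exp\g t$-invariant on $\g e^1$, and as in Lemma~\ref{lem:tangent} it vanishes. Thus $U\perp J\g e^1$, and $\Phi$ is the identity on $\g e^1$. The spaces $\g e^0$ and $\g e^1$ are orthogonal both for $g_Q$ and for $\langle\cdot,\cdot\rangle$. By~\eqref{eq:Phiv}, $(\frac12\langle X,B\rangle+\rho(X))U\perp\g e^1$ for all $X\in\g e^0$. The operator in parentheses preserves $\g e^1$ and $\g v\ominus\g e^1$, and is invertible on $\g e^1$ for generic $X$. Hence $U\perp\g e^1$.

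Let $u_1,\dots,u_k$ be the non-zero components of $U$ in the weight spaces of $\g t$ with non-zero weight. Thus $\rho(X)u_j=\lambda_j(X)Ju_j$ with $0\neq\lambda_j\in\g e^*$. By the previous paragraph, $\C u_j\perp\g e$. Put $r_j=|u_j|$, $e_j=Ju_j/r_j$ and $\rho'=\sum_j\lambda_jI_j$. Then $(\g e,\rho')$ is a twisted subalgebra. The abelian algebra $(\rho-\rho')(\g e)$ normalizes $\g h_\rho$ and annihilates $Q$. So $H_\rho$ and $H_{\rho'}$ have the same orbit through $\Exp Q$, and the same map $\Phi$. We replace $\rho$ by $\rho'$.

By Lemma~\ref{lem:tangent}, $\g s=\Phi(\g e)$ is a Ricci soliton subalgebra, so it appears in Table~\ref{table:complex}. By~\eqref{eq:Ad}, $\Sigma$ is congruent to the orbit in the statement, with $\sigma=\rho\circ\Phi^{-1}$. If $B\in\g e$, then $T=\rho(B)$ annihilates $\g m\oplus\g z\supset\g s\cap\g n$, and we are in case (b). If $\g e\subset\g n$, then~\eqref{eq:Phi} becomes
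\begin{equation}\label{eq:helix}
\Phi(X)=X+[X,Q]+\sum_j\lambda_j(X)\,r_j\bigl(e_j-\tfrac{r_j}{2}Z\bigr).
\end{equation}
The map $X\mapsto X+[X,Q]$ is injective, with values in $\g n'=\g n\ominus\bigoplus_j\C e_j$. All the conditions in (a) follow.

Conversely, take data as in (a). Then $\g s$ lies in the subalgebra $\g n'\oplus\spann\{e_j-\frac{r_j}2Z\}$, whose second summand is central in it. The projection $\pi$ onto $\g n'$ is a homomorphism, and it is injective on $\g s$. Put $\g e=\pi(\g s)$, $\rho=\sigma\circ(\pi|_{\g s})^{-1}$ and $Q=-\sum_jr_jJe_j$. Then $(\g e,\rho)$ is a twisted subalgebra with $[\g t,\g e]=0$, and $\Phi=(\pi|_{\g s})^{-1}$ by~\eqref{eq:helix}. By Lemma~\ref{lem:orbit} and~\eqref{eq:Ad}, the orbit is closed and isometric to the subgroup $S$ with Lie algebra $\g s$.

For data as in (b), the map $X\mapsto X+\sigma(X)$ is an injective homomorphism. The corresponding group projects onto $A$ with kernel $\Exp(\g s\cap\g n)$. So it is closed and contractible, it acts freely, and its orbit through $o$ is again isometric to $S$.

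Finally, we prove the claim on congruence. If $k=0$ or $[T,\g s]=0$, the orbit is $S$ itself. Otherwise, use the coordinates $(V,Y,s)\in\g v\times\g z\times\R_+$ for the point $\Exp(V+Y)\Exp((\log s)B)$. They are semialgebraically equivalent to those of the Siegel domain, so all isometries are semialgebraic maps. Each connected subgroup of $AN$ lies in $N$ or is conjugate to one with Lie algebra $\g a\oplus\g m\oplus\g w$. Hence every submanifold congruent to such a subgroup is semialgebraic.

Let $z$ be the coordinate of $V$ along a line $\C e$. In (a) we take $e=e_1$. In (b) we take an eigenvector of $T$, with eigenvalue $i\lambda\neq0$, along which $\g s$ has a non-zero component. Then $X+\sigma(X)$ acts on $z$ as the vector field $f(X)(\mu z+w)$, where $0\neq f\in\g s^*$, $w\neq0$, and $\mu$ is $i/r_1$ or $\frac12+i\lambda$. Integrating $f$ to a homomorphism of $S$ onto $\R$, we get $z=(e^{\mu f}-1)w/\mu$ on the orbit. The subset of the orbit where $\mu z/w$ is real therefore has infinitely many components. So the orbit is not semialgebraic.
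\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cayley} and Corollary~\ref{cor:einstein}]
By the Main Theorem and (S3), it suffices to find the Lie algebras of the Ricci soliton subgroups of $AN$. Proposition~\ref{prop:cayley}~(i) gives the rows of Table~\ref{table:cayley}, and each row occurs with $\phi=0$ for every $p$ between $d$ and $7$. For $q=7$ there is only one algebra, as $K_0=Spin(7)$ is transitive on the unit sphere of $\g v$.

By Proposition~\ref{prop:extension}, an extension exists if $q\leq1$ or $p\leq6$. If $q\geq2$ and $p=7$, then $\phi=0$ and $Y=0$. Proposition~\ref{prop:cayley}~(ii) then requires $W=0$ and $c_0=q/4+7$. The values of $c_0$ in the last six rows are $3/2$, $5/2$, $4$, $7/2$, $15/2$ and $9$, so this happens only for $q=8$.

For $q\geq2$ and $\phi=0$, the operator $\Ric^{\g l}$ is scalar on $\g m$, a positive scalar on $[\g m,\g m]$, and zero on $\g w\ominus[\g m,\g m]$. By (S4), the extension is Einstein if and only if $p=d$. For $q\leq1$ it is Einstein if and only if $pq=0$. The free algebras on three and four generators are not the nilradicals of hyperbolic spaces, so by (S2) their Einstein extensions are not symmetric. Nilsolitons are never Einstein with negative scalar curvature, by~\eqref{eq:ric}. This proves the claims about $\OO H^2$.

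The claim about $\C H^n$ follows from Theorem~\ref{th:complex}, since the non-flat Einstein subgroups in Table~\ref{table:complex} are homothetic to real or complex hyperbolic spaces~\cite[Main Theorem]{CS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quaternionic}]
Necessity follows from the Main Theorem, since $\dim\g z=3$. Conversely, take a solvsoliton as in the statement. Its nilradical is a nilsoliton of the form $\g l_\Omega$, with $\g w=\g l_2$ and $q=\dim\g l_1$. By (S3), it is enough to realize $\g l_\Omega$ and $\R B\ltimes\g l_\Omega$ as Ricci soliton subalgebras.

If $\Omega=0$, use $\g m\oplus\g w$ and $\g a\oplus\g m\oplus\g w$ with $\g m=\R^q\subset\HH^q$. Otherwise $\Omega$ is a non-zero Hermitian matrix with zero diagonal, so it has a negative eigenvalue. Rescale $\Omega$ so that its least eigenvalue is $-1$, and take all $Y_a=0$. Then $\id+\Omega$ is positive semidefinite of rank at most $q-1$. By Proposition~\ref{prop:quaternionic}, $\g l_\Omega$ is a subalgebra of $\g n$ with the induced metric. Lemma~\ref{lem:bound} now gives $\ell\geq1$. Hence $\Gamma$ is positive semidefinite of rank at most $q$, and Proposition~\ref{prop:quaternionic} gives the extension in $\HH H^{q+1}$.
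\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
Let $\Sigma$ be minimal and homogeneous. If $M$ is symmetric, then $\Sigma$ is totally geodesic or an orbit of a subgroup of a conjugate of $P$; see~\cite[Proposition 5.5 and Theorem 6.2]{ADS} and~\cite[\S2.3]{CD}. In the former case Proposition~\ref{prop:normal} applies. So we may always assume that $\Sigma=H\cdot o$, with $H\subset P$ closed and connected. Write $\g l=\g h\cap\g n=\g m^\phi\oplus\g w$.

The left-invariant field $B$ is $P$-invariant, so its tangential part $B^\top$ is $H$-invariant on $\Sigma$. Let $X\in\g h$ induce $B^\top$ at $o$. Its $\g a$-component is $|B^\top|^2B$. Computing the trace on $\g w$, $\g l/\g w$ and $\g h/\g l$, where the $\g k_0$-component contributes nothing, we get
\[
\dv_\Sigma B^\top=-\tr\ad_{\g h}X=-|B^\top|^2(q/2+p).
\]
By~\eqref{eq:nabla}, $\nabla B=-\ad B$. Let $\{E_i\}$ be an orthonormal basis of $T_o\Sigma\subset\g a\oplus\g n$. The mean curvature vector $\mathcal H$ then satisfies
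\[
\langle\mathcal H,B\rangle=\sum_i\langle[B,E_i],E_i\rangle-|B^\top|^2(q/2+p).
\]
Since $\g l\subset T_o\Sigma$, the sum is at least $q/2+p$, with equality only if $\phi=0$ and $T_o\Sigma\subset\g a\oplus\g l$. If $T_o\Sigma=\g l$, then $B^\top=0$ and $\langle\mathcal H,B\rangle>0$. Minimality therefore gives $T_o\Sigma=\g a\oplus\g m\oplus\g w$. Then $B+T\in\g h$ for some $T\in\g k_0$, and $\Sigma=\Exp(\g l)\Exp(\R(B+T))\cdot o=\Exp(\g l)A\cdot o$.

Conversely, \eqref{eq:nabla} shows that $\g a\oplus\g m\oplus\g w$ is minimal, and that it is totally geodesic if and only if $J_Z\g m\subset\g m$ for all $Z\in\g w$. Suppose that $[\g m,\g m]\neq0$. By Proposition~\ref{prop:extension} and Lemma~\ref{lem:bound}, it is a Ricci soliton exactly when it is totally geodesic, and it is then Einstein by (S4). If $[\g m,\g m]=0$, it is always a Ricci soliton, and being Einstein and being totally geodesic are both equivalent to $pq=0$.
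\end{proof}

\begin{remark}
The Main Theorem fails for orbits that are not closed. Consider the action on $\R H^6$ of $SO^0(1,2)\times\R$, where $\R$ is a dense line in a maximal torus of $SO(4)$. Its generic orbits are products of a hyperbolic plane and a line. These are expanding Ricci solitons, whereas every subgroup of $AN\cong\R H^6$ has constant curvature. Note also that different data in our statements may give congruent submanifolds. Apart from the last claim of Theorem~\ref{th:complex}, we do not study the congruence classes.
\end{remark}

\end{document}
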